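\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\vk}{\varkappa}
\newcommand{\p}{\partial}
\newcommand{\Symb}{\operatorname{Symb}}
\newcommand{\T}{{T^\ast M}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\begin{document}

\title[Dequantization on Poisson manifolds]{On Dequantization of Natural Star-Products on Arbitrary Poisson Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for the source and target mappings of the formal symplectic groupoid of any natural star-product on any Poisson manifold. The star-product enters through one function, its phase, which is defined exactly when the star-product is natural. The phase of a Fedosov star-product is quadratic, and in this case we recover Karabegov's formula. The phase of the globalized Kontsevich star-product is zero. We also disprove the conjecture that every natural star-product on a symplectic manifold is a generalized Fedosov star-product, and prove a corrected version of it.
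\end{abstract}
\subjclass[2020]{Primary: 53D55; Secondary: 53D17}
\keywords{deformation quantization, dequantization, formal symplectic groupoid}
\maketitle

\section{Introduction}

The semiclassical limit of a natural star-product on a Poisson manifold $M$ is a formal symplectic groupoid on the formal neighborhood $(\T,Z)$ of the zero section of $\T$. Its source and target mappings were introduced by Karabegov in \cite{Deq} under the name of dequantization, and they determine the whole groupoid \cite[Theorem 1]{FSG}. The main theorem of \cite{Deq} calculates them for Fedosov's star-products \cite{F}, and thus only on symplectic manifolds. The geometric side of that calculation was extended in \cite{Con} to Poisson manifolds with a torsion-free Poisson contravariant connection, but such a connection need not exist. For Kontsevich's star-product \cite{K} on $\R^n$ the groupoid was found by Cattaneo, Dherin, and Felder \cite{CDF}, and it was identified with Karas\"ev's local symplectic groupoid \cite{Ka} in \cite{Dh}, \cite{CD}, and \cite{Cab}. These results are tied to a coordinate space. Explicit symplectic realizations of a general Poisson manifold are given in \cite{CM} and \cite[Section 2]{CD}, but they are not identified there with the limit of a global star-product.

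In this paper we calculate the source and target mappings for all natural star-products on all Poisson manifolds (Theorem \ref{T:main}). They are the end points of a Hamiltonian trajectory with a prescribed mean position. This position is the fibre derivative of a function $\Phi$ on $(\T,Z)$, the \emph{phase} of the star-product, which collects the leading terms of its cumulants. The assumption of naturality is necessary for $\Phi$ to be defined (Theorem \ref{T:nat}). Every $\Phi$ without constant and linear terms occurs, and different phases give different groupoids.

We then find $\Phi$ for the two general constructions of star-products. For the globalization of Kontsevich's star-product due to Cattaneo, Felder, and Tomassini \cite{CFT} we prove that $\Phi=0$ (Theorem \ref{T:kont}). For Fedosov's star-products $\Phi$ is quadratic, and our formula reduces to that of \cite{Deq}. This leads to counterexamples, on every symplectic manifold of positive dimension, to the conjecture recorded in \cite[Section 3]{Carl} that all natural star-products are generalized Fedosov star-products (Theorem \ref{T:counter}). The conjecture becomes true if all natural translation invariant fibre products are admitted (Theorem \ref{T:correct}). Finally, for real smooth data our formula defines a local symplectic groupoid, and for analytic data the formal series converge (Theorem \ref{T:local}).

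Averaging over a Hamiltonian trajectory is Karas\"ev's idea. The Hamilton--Jacobi description of a star-exponential is a form of the WKB method (see \cite{KM}). We regard Fedosov's construction as a quantum exponential mapping, following Emmrich and Weinstein \cite{EW} and Xu \cite{X}. Our conventions on formal series are collected in the Appendix.

\section{Cumulants of a Deformation Quantization}

Let $M$ be a Poisson manifold with the bracket $\{f,g\}=\pi^{jk}\p_jf\,\p_kg$. Functions are complex-valued unless stated otherwise. We write $\e=i\nu$, where $\nu$ is the formal parameter of \cite{Deq}. A star-product is an associative $\C[[\e]]$-bilinear product
\[
 f\ast g=\sum_{r\ge0}\e^rC_r(f,g)
\]
on $C^\infty(M)[[\e]]$ with the unit $1$, where the $C_r$ are bidifferential operators, $C_0(f,g)=fg$, and $C_1(f,g)-C_1(g,f)=\{f,g\}$. A series of differential operators $B=1+\e B_1+\dots$ with $B1=1$ transports $\ast$ to the \emph{equivalent} star-product $B(B^{-1}f\ast B^{-1}g)$. Following \cite{GR}, we call $\ast$ \emph{natural} if every $C_r$ has order at most $r$ in each argument.

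Denote by $\Symb_r$ the principal symbol of an operator of order at most $r$, obtained by substituting $\xi_k$ for $\p_k$ in the terms of order $r$. The \emph{dequantization} of a natural star-product is the pair of mappings $S,T:C^\infty(M)\to C^\infty(\T,Z)$,
\[
 Sf=\sum_r\Symb_rC_r(f,\cdot),\qquad Tf=\sum_r\Symb_rC_r(\cdot,f).
\]
It is shown in \cite[Section 3]{Deq} that $Sf=f(s)$ and $Tf=f(t)$ for formal mappings $s(x,\xi)$ and $t(x,\xi)$ with $s(x,0)=t(x,0)=x$, and that
\begin{equation}\label{E:st}
 \{Sf,Sg\}_\T=S\{f,g\},\qquad \{Sf,Tg\}_\T=0,
\end{equation}
where $\{F,G\}_\T=\p_{\xi_k}F\,\p_{x^k}G-\p_{\xi_k}G\,\p_{x^k}F$.

We begin with a lemma on the star-exponential $\exp_\ast h=\sum h^{\ast n}/n!$. Let $\zeta_k$ be formal variables, let $h=\zeta_kh^k$ with $h^k\in C^\infty(M)[[\e]]$, and set $h_0=h|_{\e=0}$. For a real parameter $u$ define
\[
 V=\log\exp_\ast(uh)=\sum_{r\ge0}\e^rV_r,
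\]
where the logarithm refers to the pointwise product. Then $V_0=uh_0$.

\begin{lemma}\label{L:wkb}
Locally on $M$, each $V_r$ is a polynomial in $\zeta$.

{\rm (a)} Let $r\geq 1$, and let $C_j$ have order at most $j$ in each argument for all $j<r$. Then $\deg_\zeta V_j\le j+1$ for $j<r$, and
\[
 \deg_\zeta\big(\p_uV_r-e^{-uh_0}C_r(h_0,e^{uh_0})\big)\le r+1 .
\]

{\rm (b)} Let $\ast$ be natural, and let $A(u,m)$, $m\in M$, be the sum over all $r$ of the components of $V_r$ of degree $r+1$ in $\zeta$. Then $A$ is the unique formal series in $\zeta$ without constant term such that
\begin{equation}\label{E:hj}
 \p_uA=(Sh_0)(m,d_mA),\qquad A|_{u=0}=0 .
\end{equation}
\end{lemma}
\begin{proof}
Since $\p_ue^V=h\ast e^V$, we have
\begin{equation}\label{E:V}
 \p_uV=h+\sum_{j\ge1}\e^je^{-V}C_j(h,e^V),\qquad V|_{u=0}=0 .
\end{equation}
For a multi-index $\beta$, the expression $e^{-V}\p^\beta e^V$ is the sum of $(\p V)^\beta$ and of products of fewer than $|\beta|$ derivatives of $V$. The coefficient of $\e^r$ on the right hand side of (\ref{E:V}) is therefore a polynomial in the derivatives of $V_0,\dots,V_{r-1}$ and of the coefficients of $h$. The first assertion follows by induction.

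Assign to $\e^a\zeta^\alpha$ the weight $|\alpha|-a$. The inequality $\deg_\zeta V_j\le j+1$ says that $\e^jV_j$ has weight at most $1$. The element $h$ has weight at most $1$, and its part of weight $1$ is $h_0$. Consider a term of $\e^je^{-V}C_j(h,e^V)$ containing $q$ derivatives of $V$ as factors. If these factors have weight at most $1$, the term has weight at most $1-j+q$. If $C_j$ has order at most $j$, then $q\le j$. This proves (a) by induction, because the summand $j=r$ contributes exactly $e^{-uh_0}C_r(h_0,e^{uh_0})$ to $\p_uV_r$.

If $\ast$ is natural, weight $1$ is attained only when $q=j$ and when $h$ and all the factors are replaced by their parts of weight $1$. Thus the part of (\ref{E:V}) of weight $1$ is (\ref{E:hj}). Since $Sh_0$ is linear in $\zeta$, equation (\ref{E:hj}) determines $A$ degree by degree.
\end{proof}

By an \emph{exponential mapping} we mean a formal mapping $\vk:(TM,Z)\to M$ such that $\vk^k(x,y)=x^k+y^k+O(y^2)$. An example is the jet of the geodesic exponential mapping of an affine connection. Let $y=\ell(x,m)$ be the inverse of $m=\vk(x,y)$. For $\zeta\in T^\ast_xM$ set
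\[
 h_{x,\zeta}(m)=\zeta_k\ell^k(x,m).
\]
This is a linear function in the chart $\vk(x,\cdot)$. The \emph{cumulants} $K_n$ of a star-product with respect to $\vk$ are defined by
\[
 K(x,\zeta)=\big(\log\exp_\ast h_{x,\zeta}\big)(x)=\sum_{n\ge2}K_n(x,\zeta),
\]
where $K_n$ is homogeneous of degree $n$ in $\zeta$. Since $h_{x,\zeta}(x)=0$, there is no linear term and $K$ is divisible by $\e$. With $h=h_{x,\zeta}$ we have $K_2=\frac12(h\ast h)(x)$ and $K_3=\frac16(h\ast h\ast h)(x)$.

\begin{theorem}\label{T:nat}
Fix an exponential mapping. A star-product is natural if and only if $K_n$ is divisible by $\e^{n-1}$ for all $n$.
\end{theorem}
\begin{proof}
The condition is necessary by Lemma \ref{L:wkb}(a). Assume that $\ast$ is not natural, and take the least $r$ such that $C_r$ has order greater than $r$ in some argument. The opposite product has the same cumulants, so we may assume that it is the second argument. Choose a chart on which this order is a finite number $N>r$. Set $L^j_f=C_j(f,\cdot)$ and $c(f)=\Symb_NL^r_f$. Associativity gives
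\begin{equation}\label{E:assoc}
 fL^r_g+L^r_fg-L^r_{fg}=\sum_{j=1}^{r}L^{r-j}_{C_j(f,g)}-\sum_{j=1}^{r-1}L^j_fL^{r-j}_g ,
\end{equation}
where $f$ and $g$ also denote multiplication operators. The right hand side has order at most $r<N$. Hence $c(fg)=fc(g)+gc(f)$, that is, $c(f)=c^j(x,\xi)\p_jf$. The $c^j$ are homogeneous of degree $N$ in $\xi$ and are not all zero.

Antisymmetrizing (\ref{E:assoc}) in $f$ and $g$, we see that $[L^r_f,g]-[L^r_g,f]$ has order at most $r-1<N-1$. Its symbol of order $N-1$ vanishes, so $\p c^j/\p\xi_k=\p c^k/\p\xi_j$. By Euler's identity $c^j=\p b/\p\xi_j$, where $b=\xi_jc^j/(N+1)$. In particular, $b\ne0$.

Apply Lemma \ref{L:wkb}(a) to $h=h_{x,\zeta}$. The component of $\p_uV_r$ of degree $N+1$ in $\zeta$ is $u^Nc^j(m,dh)\p_jh$. At $m=x$ we have $dh=\zeta$. Integrating over $u\in[0,1]$, we find that the coefficient of $\e^r$ in $K_{N+1}$ is $b(x,\zeta)$. Since $r<N$, the cumulant $K_{N+1}$ is not divisible by $\e^N$.
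\end{proof}

{\it Remark.} Karabegov \cite{Osc} characterized natural star-products by the oscillatory form of the distributions $f\otimes g\mapsto(f\ast g)(x)$ on $M\times M$. Theorem \ref{T:nat} shows that it suffices to test the star-powers of linear functions at the origin of each chart.

The \emph{phase} of a natural star-product with respect to $\vk$ is
\[
 \Phi(x,\zeta)=\sum_{n\ge2}\big(\e^{1-n}K_n(x,\zeta)\big)\big|_{\e=0}.
\]
It belongs to $J^2$, where $J\subset C^\infty(\T,Z)$ is the ideal of $Z$. By Lemma \ref{L:wkb}(b),
\begin{equation}\label{E:phiA}
 \Phi(x,\zeta)=A(1,x;x,\zeta),
\end{equation}
where $A(u,m;x,\zeta)$ solves (\ref{E:hj}) with $h_0=h_{x,\zeta}$.

To a fibrewise polynomial function $p$ on $\T$ we assign the differential operator
\begin{equation}\label{E:op}
 (\hat pf)(x)=p(x,\p_y)f(\vk(x,y))\big|_{y=0}.
\end{equation}
Its principal symbol is the leading part of $p$. By induction on the order, every differential operator on $M$ is of this form for a unique $p$.

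\begin{proposition}\label{P:prescribe}
Let $\ast$ be any star-product, and let $K'=\sum_{r\ge1}\e^rk_r$, where the $k_r\in J^2$ are fibrewise polynomial. Then $K'$ is the series of cumulants of a star-product $\ast'$ equivalent to $\ast$. If $K'=K\pmod{\e^r}$, one can choose $\ast'=\ast\pmod{\e^r}$.
\end{proposition}
\begin{proof}
Suppose that $K'=K+\e^rp\pmod{\e^{r+1}}$ with $r\ge1$. Transport $\ast$ by $B=1+\e^r\hat p$. The new star-exponential of $h=h_{x,\zeta}$ is
\[
 B\exp_\ast(B^{-1}h)=\exp_\ast h+\e^r\big(\hat pe^h-e^h\hat ph\big)\pmod{\e^{r+1}}.
\]
We have $(\hat pe^h)(x)=p(x,\zeta)$. Since $p\in J^2$, we also have $(\hat ph)(x)=0$ and $\hat p1=0$. Thus the new series of cumulants equals $K'$ modulo $\e^{r+1}$. Iterate this step. The product of the operators $B$ converges $\e$-adically.
\end{proof}

\section{Dequantization of an arbitrary natural star-product}

We can now state the main result. A dot denotes the derivative with respect to $u$.

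\begin{theorem}\label{T:main}
Let $\ast$ be a natural star-product on a Poisson manifold $M$, and let $\Phi$ be its phase with respect to an exponential mapping with the inverse $\ell$. There is a unique formal path $\gamma(u)=x+O(\zeta)$ such that
\begin{equation}\label{E:path}
 \dot\gamma^j=\big(\pi^{jk}\p_kh_{x,\zeta}\big)(\gamma),\qquad
 \int_0^1\ell^k(x,\gamma(u))\,du=\frac{\p\Phi}{\p\zeta_k}.
\end{equation}
The formula
\begin{equation}\label{E:xi}
 \xi_p=\frac{\p\Phi}{\p x^p}-\int_0^1\zeta_k\frac{\p\ell^k}{\p x^p}(x,\gamma(u))\,du
\end{equation}
defines an invertible change of variables $\xi=\zeta+O(\zeta^2)$, and the source and target mappings of $\ast$ are
\begin{equation}\label{E:ends}
 s(x,\xi)=\gamma(1),\qquad t(x,\xi)=\gamma(0).
\end{equation}
\end{theorem}
\begin{proof}
Let $\gamma_n$ be the component of $\gamma$ of degree $n$ in $\zeta$. The first equation in (\ref{E:path}) expresses $\dot\gamma_n$ through the lower components. Since $\ell(x,m)=m-x+O((m-x)^2)$, the second one does the same for $\int_0^1\gamma_n\,du$. So $\gamma$ exists and is unique. Since $\Phi\in J^2$ and $\p\ell^k/\p x^p=-\delta^k_p$ on the diagonal, we have $\xi=\zeta+O(\zeta^2)$.

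We will construct $\gamma$ from $s$. Regard $(x,\zeta)$ as parameters and use $(m,\eta)$ as coordinates on $\T$. Set $h=h_{x,\zeta}$ and $H(m,\eta)=h(s(m,\eta))$, and let $A$ be the solution of (\ref{E:hj}). Define $z(u)=(m(u),\eta(u))$ by
\[
 \dot m=-\p_\eta H\big(m,d_mA(u,m)\big),\quad m(1)=x,\quad \eta(u)=d_mA(u,m(u)).
\]
Differentiating (\ref{E:hj}) with respect to $m$, we get
\[
 \dot\eta_j=\p_u\p_jA+\dot m^k\p_k\p_jA=\frac{\p H}{\p m^j}.
\]
Therefore $\frac{d}{du}F(z)=\{F,H\}_\T(z)$ for every formal function $F$. Set $\gamma(u)=s(z(u))$. By (\ref{E:st}),
\[
 \frac{d}{du}f(\gamma)=\{Sf,Sh\}_\T(z)=\{f,h\}(\gamma),\qquad \frac{d}{du}f(t(z))=0 .
\]
Thus $\gamma$ satisfies the first equation in (\ref{E:path}). Since $\eta(0)=0$, we have $t(z(0))=m(0)=\gamma(0)$, whence
\begin{equation}\label{E:z1}
 s(z(1))=\gamma(1),\qquad t(z(1))=\gamma(0).
\end{equation}

Let $\lambda$ be one of the parameters $x^p,\zeta_k$. The mapping $s$ does not depend on $\lambda$, so (\ref{E:hj}) implies that
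\[
 \p_u\p_\lambda A=\frac{\p H}{\p\eta_k}\,\p_k\p_\lambda A+(\p_\lambda h)\big(s(m,d_mA)\big).
\]
This means that the derivative of $(\p_\lambda A)(u,m(u))$ with respect to $u$ is $(\p_\lambda h)(\gamma(u))$. Hence
\begin{equation}\label{E:var}
 (\p_\lambda A)(1,m(1))=\int_0^1(\p_\lambda h)(\gamma(u))\,du .
\end{equation}
Now differentiate (\ref{E:phiA}) and use (\ref{E:var}). The derivative with respect to $\zeta_k$ gives the second equation in (\ref{E:path}), so $\gamma$ is the path in the statement. The derivative with respect to $x^p$, which enters (\ref{E:phiA}) twice, gives
\[
 \frac{\p\Phi}{\p x^p}=\eta_p(1)+\int_0^1\zeta_k\frac{\p\ell^k}{\p x^p}(x,\gamma(u))\,du .
\]
Therefore $z(1)=(x,\xi)$, and (\ref{E:z1}) is (\ref{E:ends}).
\end{proof}

The two integral formulas of the theorem together form a coordinate-free identity of 1-forms in $(x,\zeta)$,
\begin{equation}\label{E:form}
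 \xi_p\,dx^p=d\Phi-\int_0^1(d_{x,\zeta}h)(\gamma(u))\,du ,
\end{equation}
where $d_{x,\zeta}h$ is the differential of $h_{x,\zeta}(m)$ at a fixed $m$.

\begin{corollary}\label{C:param}
Fix an exponential mapping. Two natural star-products on $(M,\pi)$ have the same dequantization if and only if they have the same phase. Every star-product is equivalent to a natural one with any prescribed phase $\Phi\in J^2$.
\end{corollary}
\begin{proof}
The phase determines $s$ and $t$ by Theorem \ref{T:main}, and $s$ determines the phase by (\ref{E:hj}) and (\ref{E:phiA}). For the last assertion let $\Phi_n$ be the homogeneous components of $\Phi$. Apply Proposition \ref{P:prescribe} to $K'=\sum_n\e^{n-1}\Phi_n$ and use Theorem \ref{T:nat}.
\end{proof}

{\it Remark.} A different description of the set of formal symplectic groupoids on $(\T,Z)$ is given in \cite{FSG}. It is noted in \cite{Inf} that the groupoid of one natural star-product can be realized in the equivalence class of any other. Corollary \ref{C:param} and Theorem \ref{T:main} supply a free parameter for these groupoids and a formula for each of them.

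It is convenient to rewrite Theorem \ref{T:main} in the chart $\vk(x,\cdot)$. Let $\pi_x^{jk}(y)$ be the Poisson tensor in this chart, and set $X^k_p(x,y)=(\p\ell^k/\p x^p)(x,\vk(x,y))$. Differentiating $\vk(x,\ell(x,m))=m$, we see that the $X_p^k$ are characterized by the property that the connection
\begin{equation}\label{E:D0}
 D_0=dx^p\Big(\frac{\p}{\p x^p}+X^k_p\frac{\p}{\p y^k}\Big)
\end{equation}
annihilates $f(\vk(x,y))$ for all $f$. With $y(u)=\ell(x,\gamma(u))$ we obtain
\begin{equation}\label{E:chart}
\begin{gathered}
 \dot y^j=\pi_x^{jk}(y)\zeta_k,\qquad \int_0^1y(u)\,du=\frac{\p\Phi}{\p\zeta},\\
 \xi_p=\frac{\p\Phi}{\p x^p}-\int_0^1\zeta_kX^k_p(x,y(u))\,du,\\
 s=\vk(x,y(1)),\qquad t=\vk(x,y(0)).
\end{gathered}
\end{equation}

\section{Dequantization of the global Kontsevich star-product}

Let $W$ be the bundle with the fibres $W_x=\C[[y,\e]]$, where $y$ denotes linear coordinates on $T_xM$. A \emph{fibre product} is a unital associative product $v\circ w=vw+\sum_{r\ge1}\e^rc_r(v,w)$ on the fibres, where the $c_r$ are bidifferential operators in $y$ with coefficients formal in $y$ and smooth in $x$. A \emph{Fedosov presentation} of a star-product $\ast$ consists of a natural fibre product $\circ$, an exponential mapping $\vk$, and a unital $\C[[\e]]$-linear mapping $\tau:C^\infty(M)[[\e]]\to\Gamma(W)$ such that
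\[
 \tau(f\ast g)=\tau(f)\circ\tau(g),\quad \tau(f)|_{y=0}=f,\quad \tau(f)=f(\vk)\pmod\e .
\]
We do not assume that $\ast$ is natural. Denote by $S_x$ the source mapping of $(W_x,\circ)$ and write $\zeta y=\zeta_ky^k$.

\begin{proposition}\label{P:fibre}
A star-product with a Fedosov presentation is natural. Its phase with respect to $\vk$ is $\Phi(x,\zeta)=A_x(1,0)$, where $A_x(u,y)$ is the solution of
\begin{equation}\label{E:hjfibre}
 \p_uA_x=\big(S_x(\zeta y)\big)(y,d_yA_x),\qquad A_x|_{u=0}=0 .
\end{equation}
\end{proposition}
\begin{proof}
Let $w\in W_x$ be the value of $\tau(h_{x,\zeta})$ at $x$. It is linear in $\zeta$ and equals $\zeta y$ modulo $\e$. The first two properties of $\tau$ give $K(x,\zeta)=(\log\exp_\circ w)|_{y=0}$. The proof of Lemma \ref{L:wkb} applies without change to $(W_x,\circ)$. It shows that $K_n$ is divisible by $\e^{n-1}$ and that the leading terms add up to $A_x(1,0)$. By Theorem \ref{T:nat}, $\ast$ is natural.
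\end{proof}

We recall the construction of \cite{CFT}. Let $\vk$ be a real exponential mapping, and endow $W_x$ with Kontsevich's product \cite{K} for the Poisson tensor $\pi_x$. Its coefficient $c_n(v,w)$ is a linear combination, with constant weights, of operators attached to graphs with $n$ inner and two outer vertices. Each inner vertex carries $\pi_x$ and emits two edges with distinct end points. The outer vertices carry $v$ and $w$, and each edge differentiates the object at its end point. At most $n$ edges end at an outer vertex, so this fibre product is natural.

By \cite[Theorem 1.1 and Section 4]{CFT}, there is a flat connection $\bar D=D_0+\e D_1+\dots$ on $W$ which acts by derivations of $\circ$. Here $D_0$ is (\ref{E:D0}), the $D_j$ with $j\ge1$ are 1-forms with values in differential operators in $y$, and the leading terms of the horizontal sections are exactly the sections $f(\vk)$. Hence the restriction to $y=0$ is a bijection from the horizontal sections onto $C^\infty(M)[[\e]]$. Let $\tau$ be its inverse. Since $X^k_p=-\delta^k_p+O(y)$, the equation $\bar D\tau(f)=0$ expresses the coefficient of $\e^ry^\alpha$ in $\tau(f)$, $\alpha\neq0$, through finitely many coefficients with lexicographically smaller $(r,|\alpha|)$ and their derivatives. All these coefficients are thus differential operators applied to $f$, and
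\[
 f\ast g=(\tau(f)\circ\tau(g))|_{y=0}
\]
is a star-product. For any choice of $\bar D$ we call it a \emph{global Kontsevich star-product} associated with $\vk$.

\begin{theorem}\label{T:kont}
A global Kontsevich star-product is natural, and its phase with respect to $\vk$ is zero. Thus $s(x,\xi)=\gamma(1)$ and $t(x,\xi)=\gamma(0)$, where $\gamma$ is the Hamiltonian trajectory of $h_{x,\zeta}$ such that
\[
 \int_0^1\ell(x,\gamma(u))\,du=0,\qquad\text{and}\qquad
 \xi_p=-\int_0^1\zeta_k\frac{\p\ell^k}{\p x^p}(x,\gamma(u))\,du .
\]
\end{theorem}
\begin{proof}
By Proposition \ref{P:fibre} and Theorem \ref{T:main}, it suffices to show that $A_x=u\,\zeta y$ solves (\ref{E:hjfibre}). So we have to show that for $v=\zeta y$ and $n\ge1$ the symbol $\Symb_nc_n(v,\cdot)$ vanishes at the covector $u\zeta$.

A graph contributes to this symbol only if every inner vertex sends an edge to the second outer vertex. If two or more edges end at $v$, the contribution is zero, because $v$ is linear. If exactly one edge ends at $v$, its initial vertex contributes a derivative of $\pi_x^{jk}(y)\zeta_j\,u\zeta_k=0$. The graphs with no edge ending at $v$ add up to $v\cdot\Symb_nc_n(1,\cdot)$, which is zero because $1$ is the unit.
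\end{proof}

In particular, the dequantization depends neither on $\bar D$ nor on the weights of the graphs. For $M=\R^n$ and $\vk=x+y$ we get $\xi=\zeta$ and $x=\int_0^1\gamma\,du$. This is Karas\"ev's realization, in agreement with \cite{Dh} and \cite{CD}.

{\it Example.} Let $M$ be the unit sphere with its area form and the Riemannian exponential mapping. The function $\zeta y$ is constant along $\gamma$ and has mean zero, so $\gamma$ runs along the geodesic through $x$ annihilated by $\zeta$. The signed distance $\rho$ from $x$ satisfies $\dot\rho=|\zeta|\rho/\sin\rho$ and ranges over a symmetric interval $[-a,a]$. The covariant derivative of $-\ell(x,\gamma)$ with respect to $x$ acts on the normal direction as $\rho\cot\rho$. Hence $|\xi|=\int_{-a}^a\cos\rho\,d\rho=2\sin a$. Thus $x$ is the midpoint of the arc from $t$ to $s$, and $|\xi|$ is the length of its chord.

\section{Generalized Fedosov Star Products}

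In this section $M$ is symplectic and has positive dimension. We call an exponential mapping \emph{symplectic} if $\pi_x(y)=\pi(x)$ does not depend on $y$. We call a star-product \emph{Gaussian} if it has a Fedosov presentation with the fibre product
\begin{equation}\label{E:gauss}
 v\circ w=\exp\Big(\frac\e2\Lambda^{jk}(x)\frac{\p^2}{\p y^j\p z^k}\Big)v(y)w(z)\Big|_{z=y},
\end{equation}
where $\Lambda$ is a complex tensor field with the antisymmetric part $\pi$. For $\Lambda=\pi$ this is the Moyal product. Taking commutators, we see that the exponential mapping of such a presentation is symplectic.

Fedosov's star-products \cite{F}, those of \cite[Section 4]{Deq}, and the generalized Fedosov star-products of \cite[Section 3]{Carl} are all Gaussian, whatever the connection, the closed 2-form, and the normalization condition. Indeed, each of them is defined as $(\tau(f)\circ\tau(g))|_{y=0}$ with a fibre product (\ref{E:gauss}). Modulo $\e$, the mapping $\tau$ is a homomorphism of the form $f\mapsto f+y^k\p_kf+O(y^2)$, and so it is induced by an exponential mapping.

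For the product (\ref{E:gauss}), equation (\ref{E:hjfibre}) reads $\p_uA_x=\zeta y+\frac12\Lambda^{jk}\zeta_j\p_kA_x$. Its solution is $A_x=u\,\zeta y+\frac14u^2\Lambda^{jk}\zeta_j\zeta_k$. The phase of a Gaussian star-product is therefore
\begin{equation}\label{E:quad}
 \Phi=\tfrac14\Lambda^{jk}\zeta_j\zeta_k .
\end{equation}

Let $\nabla$ be an affine connection which preserves $\pi$, with the Christoffel symbols $\Gamma^k_{pl}$. The classical limit of Fedosov's construction (\cite{EW}, \cite[Section 5]{Deq}) produces a 1-form $r^\vee=r^\vee_p(x,y)dx^p$ and a symplectic exponential mapping $\vk_\nabla$ for which
\begin{equation}\label{E:X}
 X^k_p=-\delta^k_p-\Gamma^k_{pl}y^l+\pi^{jk}(x)\frac{\p r^\vee_p}{\p y^j}.
\end{equation}

\begin{corollary}\label{C:sympl}
Let $\Phi$ be the phase of any natural star-product with respect to a symplectic exponential mapping $\vk$. Then
\[
 s=\vk(x,y_+),\quad t=\vk(x,y_-),\quad\text{where}\quad y_\pm^j=\frac{\p\Phi}{\p\zeta_j}\pm\frac12\pi^{jk}\zeta_k .
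\]
If $\vk=\vk_\nabla$, then
\begin{equation}\label{E:xisympl}
 \xi_p=\zeta_p-r^\vee_p(x,y_+)+r^\vee_p(x,y_-)+\frac{\p\Phi}{\p x^p}+\Gamma^k_{pl}\zeta_k\frac{\p\Phi}{\p\zeta_l}.
\end{equation}
\end{corollary}
\begin{proof}
The path $y(u)$ in (\ref{E:chart}) is the straight segment from $y_-$ to $y_+$. By (\ref{E:X}), along this segment $-\zeta_kX^k_p=\zeta_p+\Gamma^k_{pl}\zeta_ky^l-\frac{d}{du}r^\vee_p(x,y(u))$. It remains to integrate over $u$.
\end{proof}

For the star-products of \cite{Deq} the phase is (\ref{E:quad}) with $\nabla\Lambda=0$. Then $y_+^j=\frac12\Lambda^{jk}\zeta_k$, $y_-^j=\frac12\Lambda^{kj}\zeta_k$, and the last two terms of (\ref{E:xisympl}) add up to $\frac14(\nabla_p\Lambda^{jk})\zeta_j\zeta_k=0$. What remains is the main theorem of \cite{Deq}.

\begin{proposition}\label{P:image}
A natural star-product has the same dequantization as some Gaussian star-product if and only if its phase with respect to some symplectic exponential mapping is quadratic in $\zeta$.
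\end{proposition}
\begin{proof}
The condition is necessary by (\ref{E:quad}) and Corollary \ref{C:param}. Conversely, let the phase $\Phi$ with respect to a symplectic $\vk$ be quadratic. Take Fedosov's original star-product with its presentation $(\circ,\vk_0,\tau)$, where $\circ$ is the Moyal product. Then $\vk(x,y)=\vk_0(x,\psi_x(y))$, where $\psi_x$ is a formal symplectic mapping tangent to the identity. Its logarithm is a formal Hamiltonian vector field, so $\psi_x^\ast=\exp\{H,\cdot\}$ with a unique $H(x,y)=O(y^3)$. The automorphism $U=\exp(\e^{-1}[H,\cdot]_\circ)$ of $(W,\circ)$ equals $\psi_x^\ast$ modulo $\e$. This series converges, since $\e^{-1}[H,\cdot]_\circ$ raises the degree $\deg_y+2\deg_\e$. The operator $G=\exp(\e\Phi(x,\p_y))$ transports $\circ$ to the product (\ref{E:gauss}) for which (\ref{E:quad}) holds. Transport Fedosov's star-product by the equivalence $Bf=(GU\tau(f))|_{y=0}$. The result has the Gaussian presentation $GU\tau B^{-1}$ with the exponential mapping $\vk$. Its phase is $\Phi$, and Corollary \ref{C:param} applies.
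\end{proof}

The next theorem shows that this condition is restrictive. In particular, the conjecture mentioned in the Introduction fails in every equivalence class.

\begin{theorem}\label{T:counter}
Let $\ast$ be a natural star-product on $M$, and let $n\ge4$ be even. There is a natural star-product $\ast'$, equivalent to $\ast$ and equal to it modulo $\e^{n-1}$, whose dequantization differs from that of every Gaussian star-product.
\end{theorem}
\begin{proof}
We may assume that $\ast$ has the dequantization of a Gaussian star-product with some data $(\Lambda,\vk)$, since otherwise we take $\ast'=\ast$. Fix $x\in M$. Let $a=\frac12\Lambda(x)$ and let $b$ be the transposed matrix, so that $a-b=\pi(x)$, which we abbreviate to $\pi$. For a polynomial $H(y)$ set
\[
 (\Delta H)(\theta)=H(a\theta)-H(b\theta).
\]
On homogeneous polynomials of degree $n$, $\Delta$ is a linear mapping between spaces of equal dimension. We claim that its determinant vanishes. If $a$ is invertible and $a+b\ne0$, set $Q(y)=y^{t}a^{-1}y$. Then $Q(a\theta)=Q(b\theta)=\theta^{t}b\theta\not\equiv0$, so $Q^{n/2}$ is a nonzero element of the kernel. Such matrices $a$ are dense among all matrices, and the claim follows.

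Choose a function $p$ on $\T$ which is a homogeneous polynomial of degree $n$ on the fibres and whose restriction to $T_x^\ast M$ is not in the image of $\Delta$. Let $\ast'$ be given by Proposition \ref{P:prescribe} for $K'=K+\e^{n-1}p$. It is natural by Theorem \ref{T:nat}, and its phase is $\frac14\Lambda^{jk}\zeta_j\zeta_k+p$.

Suppose that $\ast'$ has the dequantization of a Gaussian star-product with the data $(\Lambda',\vk')$. Comparing the terms of the source mapping which are linear in $\xi$, we get $\Lambda'=\Lambda$. Write $\vk'(x,y)=\vk(x,\psi(y))$, where $\psi$ is symplectic and tangent to the identity. Apply Corollary \ref{C:sympl} to $\ast'$ with $\vk'$ and with $\vk$, denoting the auxiliary variables by $\theta$ and $\zeta$ respectively. On the fibre over $x$ we get
\[
 \psi(a\theta)=a\zeta+\p p(\zeta),\quad \psi(b\theta)=b\zeta+\p p(\zeta),\quad \zeta=\theta+O(\theta^2),
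\]
where $\p$ denotes the gradient. The linear mapping $R(y',y'')=y'-a\pi^{-1}(y'-y'')$ has the kernel $L=\{(a\theta,b\theta)\}$, and $R(y,y)=y$. Hence
\begin{equation}\label{E:defect}
 R\big(\psi(a\theta),\psi(b\theta)\big)=\p p(\theta)+O(\theta^n).
\end{equation}
For the Hamiltonian vector field $Y_H=\pi\,\p H$ we have
\begin{equation}\label{E:lin}
 R\big(Y_H(a\theta),Y_H(b\theta)\big)=a(\p H)(b\theta)-b(\p H)(a\theta)=-\p(\Delta H)(\theta).
\end{equation}

Assume that $\psi(y)=y+O(y^{j-1})$, which holds for $j=3$. Since $\psi$ is symplectic, $\psi(y)=y+Y_H(y)+O(y^j)$ with $H$ homogeneous of degree $j$. If $j<n$, then (\ref{E:defect}) and (\ref{E:lin}) give $\Delta H=0$. By (\ref{E:lin}), the field $(Y_H,Y_H)$ is then tangent to $L$. So the time one flow $\phi$ of $Y_H$, acting diagonally, preserves $L$ and induces on it a substitution $\theta\mapsto\theta+O(\theta^2)$. Therefore $\psi\circ\phi^{-1}$ also satisfies (\ref{E:defect}), and it equals $y+O(y^j)$. Replacing $\psi$ with it and repeating, we reach $j=n$. Then (\ref{E:defect}) and (\ref{E:lin}) give $p=-\Delta H$ on $T^\ast_xM$, a contradiction.
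\end{proof}

{\it Example.} Transport the Moyal product on $\R^2$ by $\exp(\e^3\p_1^4)$. For $\vk=x+y$ the result has $K=\e^3\zeta_1^4$, so it is natural. Here $b=-a$, and $\Delta$ vanishes in degree $4$. Thus this star-product is not Gaussian.

The conjecture is repaired by allowing terms of higher degree in the exponent of (\ref{E:gauss}).

\begin{theorem}\label{T:correct}
A star-product on a symplectic manifold is natural if and only if it has a Fedosov presentation with a fibre product of the form
\begin{equation}\label{E:psi}
 e^{\frac\e2\pi^{jk}\p_{y^j}\p_{z^k}+\Psi(x,\p_y+\p_z)-\Psi(x,\p_y)-\Psi(x,\p_z)}\,v(y)w(z)\big|_{z=y},
\end{equation}
where $\Psi=\sum_{r\ge1}\e^r\Psi_r$ and $\Psi_r\in J$ is a fibrewise polynomial of degree at most $r+1$.
\end{theorem}
\begin{proof}
The coefficient of $\e^r$ in the exponent has order at most $r$ in $y$ and in $z$. So (\ref{E:psi}) is natural, and the condition is sufficient by Proposition \ref{P:fibre}.

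Let $\ast'$ be natural. Every star-product on a symplectic manifold is equivalent to one of Fedosov's star-products with the Moyal fibre product (\cite{BCG}, \cite{X}). Let $\ast$ be such a product, with the presentation $(\circ,\vk,\tau)$, and let $B$ transport $\ast$ to $\ast'$. Since every differential operator has the form (\ref{E:op}), induction on the power of $\e$ gives a series $g=1+\sum_{r\ge1}\e^rg_r$ of fibrewise polynomials on $\T$ such that
\[
 Bf=\big(G\tau(f)\big)\big|_{y=0},\qquad G=g(x,\p_y).
\]
Set $\Psi=\log g$. Fix $x\in M$. By Borel's lemma, the mapping $f\mapsto\tau(f)(x)\in W_x$ is surjective modulo $\e$, and hence surjective. Choose $f^k$ with $\tau(f^k)(x)=y^k$. Since $\exp_\circ(\zeta y)=e^{\zeta y}$, we have
\[
 g(x,\zeta)=\big(B\exp_\ast(\zeta_kf^k)\big)(x)=\big(\exp_{\ast'}(\zeta_kBf^k)\big)(x).
\]
Thus $\Psi(x,0)=0$, and Lemma \ref{L:wkb}(a) for $\ast'$ gives $\deg\Psi_r\le r+1$. The operator $G$ transports $\circ$ to (\ref{E:psi}), and $G\tau B^{-1}$ is the required presentation of $\ast'$.
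\end{proof}

\section{Non-formal version of the construction}

We return to an arbitrary Poisson manifold. Let $\ell(x,m)\in T_xM$ be a real smooth mapping defined near the diagonal, with $\ell(x,x)=0$ and $d_m\ell|_{m=x}=\mathrm{id}$. Let $\Phi$ be a real smooth function near $Z$ which vanishes on $Z$ together with its differential. For $\zeta=0$ the trajectories in (\ref{E:path}) are constant. By the implicit function theorem, for small $\zeta$ equations (\ref{E:path}) have a unique solution close to $x$, and (\ref{E:xi}) can be solved for $\zeta$. Thus (\ref{E:ends}) defines smooth mappings $s$ and $t$ near $Z$.

\begin{theorem}\label{T:local}
{\rm (a)} These mappings are the source and the target of a local symplectic groupoid over $M$ on a neighborhood of $Z$ in $\T$ with its canonical symplectic structure.

{\rm (b)} Let $M$, $\pi$, and $\ell$ be real analytic. The source and target mappings of a natural star-product converge if and only if its phase converges. In particular, they converge for a global Kontsevich star-product associated with an analytic affine connection.
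\end{theorem}
\begin{proof}
(a) By \cite{Ka}, \cite{CDW}, and the Lagrangian neighborhood theorem, there is a local symplectic groupoid over $M$ on a neighborhood of $Z$ in $\T$ with the unit space $Z$. Its source $s_0$ and target $t_0$ satisfy (\ref{E:st}). Let $z(u)$ be the trajectory of the Hamiltonian $h_{x,\zeta}\circ s_0$ which starts at $(\gamma(0),0)$, and set $F(x,\xi)=z(1)=(m,\eta)$. As in the proof of Theorem \ref{T:main}, we have $s_0(z(u))=\gamma(u)$ and $t_0(z(u))=\gamma(0)$. Hence $s=s_0\circ F$ and $t=t_0\circ F$.

For small $\zeta$ the method of characteristics gives a smooth solution $A$ of (\ref{E:hj}), with $S=s_0^\ast$, defined for $u\in[0,1]$ near the point $x$. The curve $z(u)$ is one of its characteristics, so $\eta=d_mA(1,m)$ and (\ref{E:var}) holds. Regarding $m$ as a function of $(x,\zeta)$ and using (\ref{E:form}), we get
\[
 d\big(A(1,m;x,\zeta)\big)=\eta\,dm+\int_0^1(d_{x,\zeta}h)(\gamma)\,du=\eta\,dm+d\Phi-\xi\,dx .
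\]
Therefore $d\eta\wedge dm=d\xi\wedge dx$. Thus $F$ is symplectic and is the identity on $Z$, so it is a symplectic diffeomorphism between neighborhoods of $Z$. The pullback of the groupoid by $F$ has the source $s$ and the target $t$.

(b) If $\Phi$ converges, we solve (\ref{E:path}) and (\ref{E:xi}) in a complex neighborhood of a point of $Z$ by the holomorphic versions of the existence theorem for ordinary differential equations and of the implicit function theorem. By the uniqueness in Theorem \ref{T:main}, the resulting mappings have the Taylor series $s$ and $t$. If $s$ converges, the method of characteristics gives a solution of (\ref{E:hj}) which is holomorphic in $(m,x,\zeta)$, and $\Phi$ converges by (\ref{E:phiA}). The last assertion follows from Theorem \ref{T:kont}.
\end{proof}

For Kontsevich's star-product on $\R^n$ the convergence was proved by Dherin \cite{Dh}.

\section{Appendix}

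Here we specify how formal series are used above. For a vector bundle $E$ with the zero section $Z$, an element of $C^\infty(E,Z)$ is locally a power series in the fibre coordinates with smooth coefficients. We say that it converges if near each point of $Z$ it is the Taylor series, in the fibre coordinates, of a function analytic in all the variables. The orders of differential operators and the degrees of fibrewise polynomials are only required to be locally bounded.

A formal mapping from $(E,Z)$ to the base is locally a collection of such series with the constant terms $x^k$. Complex coefficients are allowed. It is substituted into a smooth function by means of the Taylor expansion of that function at $x$. The inverse $\ell(x,m)$ of an exponential mapping is a power series in $m-x$. By Borel's lemma we represent it by a smooth mapping on $M\times M$ with values in the complexification of $T_xM$. The formal statements of the paper involve only the jet of this mapping on the diagonal.

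A formal path is a power series $x+O(\zeta)$ whose coefficients are smooth in $x$ and polynomial in $u$. If the right hand side of a differential equation for such a path has no term of degree zero in $\zeta$, then the derivative of each homogeneous component is expressed through the lower components. The equation therefore has a unique solution with a prescribed value $x+O(\zeta)$ at $u=0$ or at $u=1$.

\end{document}
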